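\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

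\title[Zem\'anek's conjecture and generalized hyperbolicity]
{Zem\'anek's conjecture, generalized resolvents\\ and generalized hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46H05, 47A10; Secondary 47A56, 37B65, 37D20.}
\keywords{One-sided spectrum, spectral radius, generalized inverse, generalized resolvent, generalized hyperbolicity, shadowing property}

\begin{abstract}
We prove Zem\'anek's conjecture: for a left invertible element of a complex unital Banach algebra, the distance from the origin to the left spectrum is the supremum of the reciprocals of the spectral radii of the left inverses. We also prove the corresponding formula for generalized inverses. These formulas were known for Hilbert space operators and for Fredholm operators. We deduce them from a criterion for the existence of generalized resolvents: such a resolvent exists near a compact subset of the regular set if and only if the kernel and cokernel bundles are topologically trivial over that subset. As an application, we characterize the invertible generalized hyperbolic operators on complex Banach spaces. On Hilbert spaces, on $\ell^p$ and on $c_0$, they are exactly the invertible operators whose right spectrum misses the unit circle. We show that this is false on $L^p[0,1]$ for $1<p<\infty$, $p\neq 2$, so the topological condition cannot be omitted.
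\end{abstract}

\maketitle

\section{Introduction}

One of the basic facts of spectral theory is that $\dist(0,\sigma(a)) = 1/r(a^{-1})$ for every invertible element $a$ of a complex unital Banach algebra $A$, where $r$ denotes the spectral radius. An element that is only left invertible has many left inverses. Each of them, say $b$, yields the left inverse $(1-\lambda b)^{-1}b$ of $a-\lambda$ for $|\lambda|<1/r(b)$, and hence a disc that misses the {\em left spectrum} $\sigma_l(a)$. Zem\'anek \cite{Zem} conjectured that nothing is lost in this way: \textit{If $a$ is a left invertible element of a complex unital Banach algebra $A$, then}
\begin{equation}\label{Z}
\dist(0,\sigma_l(a)) = \sup\Big\{\frac{1}{r(b)} : b\in A,\ ba=1\Big\}.
\end{equation}

The conjecture is tied to an older problem, the existence of {\em one-sided resolvents} and {\em generalized resolvents}. Allan \cite{All1,All2} proved that left inverses of $a-\lambda$ can be chosen to depend holomorphically on $\lambda\notin\sigma_l(a)$. Such a choice need not satisfy the resolvent identity, and (\ref{Z}) asks for choices that do satisfy it on large discs. The same question arises for generalized inverses on the {\em regular set} $\reg(a)$ (Definition~\ref{DefReg}). It was studied by Apostol and Clancey \cite{AC} on the Fredholm domain of a Hilbert space operator. The closest earlier results are the following:
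\begin{itemize}
\item \textit{Formula (\ref{Z}) and its analogue for generalized inverses hold for Fredholm operators $T$ on Banach spaces with $0\in\reg(T)$} (Badea and Mbekhta \cite{BM97}).
\item \textit{A Hilbert space operator has a generalized resolvent on every domain whose closure lies in its regular set, and both formulas hold for Hilbert space operators} (Badea and Mbekhta \cite{BM99}; for right resolvents on separable spaces, see also \cite[Proposition~9.17]{AFHV}).
\item \textit{There is an operator with no left or generalized resolvent on the open unit disc, although this disc is a component of its left resolvent set} (Golovanov \cite{Gol}).
\end{itemize}
The last result shows that the supremum in (\ref{Z}) need not be attained, and that a general existence theorem has to concern compact subsets of the regular set. To the best of our knowledge, (\ref{Z}) itself has remained open, even for the algebra of operators on a Banach space.

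These problems are related to the concept of {\em generalized hyperbolicity} in linear dynamics \cite{BCDMP,CGP}. An invertible operator $T$ on a Banach space $X$ has this property if $X=M\oplus N$, where $M$ is invariant and exponentially contracted under $T$, and $N$ is invariant and exponentially contracted under $T^{-1}$. The stability theorem of Bernardes, Caraballo, Darji, F\'avaro and Peris for these operators rests on \cite[Lemma~25]{BCDFP}, which extends an argument of Bernardes and Messaoudi \cite{BerMes}. That lemma treats the equations $\varphi\circ h-T\circ\varphi=\psi$ between bounded maps, one for each bijection $h$ of $X$. They may have many solutions, but they all become uniquely solvable once $\varphi$ is required to take values in the single subspace $Y=M+T^{-1}(N)$. Pituk \cite{Pit} recently used the same subspace for the equations $(T-\lambda)x=y$, and proved that \textit{generalized hyperbolicity is equivalent to the existence of a right resolvent near the unit circle}.

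The purpose of this article is to prove Zem\'anek's conjecture. No splitting is given to us, and we look for one side condition $vx=0$ that, like the subspace $Y$, removes the non-uniqueness from all the equations $(a-\lambda)x=y$, with $\lambda$ in a compact set. Complex analysis provides a side condition $\sum_j \lambda^jc_jx=0$ that depends polynomially on $\lambda$. Only its restriction to the solutions of $ax=\lambda x$ matters, and there it agrees with the constant condition given by $v=\sum_j c_ja^j$.

In Section~\ref{SecRes} we prove that an element of a Banach algebra has a generalized resolvent near a compact subset of its regular set exactly when its kernel and cokernel bundles are trivial over that set (Theorem~\ref{Main}). The condition always holds inside a simply connected domain (Corollary~\ref{Auto}).

In Section~\ref{SecZem} we express the distance from the origin to the complement of the regular set in terms of spectral radii of generalized inverses (Theorem~\ref{Radius}). Zem\'anek's conjecture is a special case (Corollary~\ref{Zem}). We also show that the formula does not extend to linear pencils in Banach algebras (Example~\ref{Pencil}).

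In Section~\ref{SecGH} we characterize generalized hyperbolicity by means of the right spectrum and the bundle of unimodular eigenspaces (Theorem~\ref{GH}). It follows that shadowing and generalized hyperbolicity coincide on $\ell^1$ and on all Hilbert spaces (Corollary~\ref{Classical}); the nonseparable case was left open in \cite{Pit}. We then construct operators on $L^p[0,1]$ for which the bundle is not trivial (Theorem~\ref{Lp}). Hence the existence theorem of \cite{BM99} does not carry over to Banach spaces, although the spectral radius formulas do.

Section~\ref{SecOpen} contains two questions.

\section{Generalized resolvents in Banach algebras}\label{SecRes}

In all that follows, Banach spaces and algebras are complex, $A$ is a Banach algebra with unit $1\neq0$, $a\in A$ and $a_\lambda:=a-\lambda1$ for $\lambda\in\C$. We write $\Inv(\cB)$ for the group of invertible elements of a unital Banach algebra $\cB$. If $p\in A$ is an idempotent, then $pAp$ is regarded as a Banach algebra with unit $p$. A {\em domain} is a nonempty connected open subset of $\C$. The set of all $\lambda$ for which $a_\lambda$ is left (resp.\ right) invertible is denoted by $\rho_l(a)$ (resp.\ $\rho_r(a)$), and its complement by $\sigma_l(a)$ (resp.\ $\sigma_r(a)$).

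Recall that $y$ is an {\em inner inverse} of $x$ if $xyx=x$, and a {\em generalized inverse} of $x$ if moreover $yxy=y$. When $x$ is left (resp.\ right) invertible, both notions reduce to that of a left (resp.\ right) inverse.

\begin{definition}\label{DefReg}
The {\em regular set} $\reg(a)$ consists of all $\mu\in\C$ for which there is a holomorphic $A$-valued map $g$ on a neighborhood of $\mu$ with $a_\lambda g(\lambda)a_\lambda=a_\lambda$. A {\em generalized resolvent} of $a$ on an open set $U$ is a map $R:U\to A$ such that $R(\lambda)$ is a generalized inverse of $a_\lambda$ for each $\lambda\in U$ and
\begin{equation}\label{RI}
R(\lambda)-R(\mu)=(\lambda-\mu)R(\lambda)R(\mu)\ \ \text{ for all }\lambda,\mu\in U.
\end{equation}
It is called a {\em left} (resp.\ {\em right}) {\em resolvent} if $U\subset\rho_l(a)$ (resp.\ $U\subset\rho_r(a)$).
\end{definition}

Since $g(\lambda)$ may be replaced by $g(\lambda)a_\lambda g(\lambda)$, one obtains the same open set $\reg(a)$ by using generalized inverses. By (\ref{RI}), the values of $R$ commute and
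\begin{equation}\label{RI2}
R(\mu)=R(\lambda)\big(1-(\lambda-\mu)R(\mu)\big).
\end{equation}
In particular, $R$ is holomorphic. If $b$ is a one-sided inverse of $a_\mu$, then $b(1-(\lambda-\mu)b)^{-1}$ is an inverse of $a_\lambda$ on the same side for $\lambda$ near $\mu$. Thus $\rho_l(a)\cup\rho_r(a)\subset\reg(a)$.

The roles of the kernel and the cokernel of $a_\lambda$ are played by
\[
\cN_\lambda:=\{x\in A: a_\lambda x=0\}\ \ \text{ and }\ \ \cL_\lambda:=\{x\in A: xa_\lambda=0\}.
\]
If $g$ is an inner inverse of $a_\lambda$, then $1-ga_\lambda$ and $1-a_\lambda g$ are idempotents and
\begin{equation}\label{NL}
\cN_\lambda=(1-ga_\lambda)A,\qquad \cL_\lambda=A(1-a_\lambda g).
\end{equation}
The next definition says what it means for the bundles formed by these spaces to be trivial.

\begin{definition}
Let $S\subset\reg(a)$ and let $p,q\in A$ be idempotents. A {\em kernel frame of type $p$} on $S$ is a continuous map $u:S\to Ap$ such that $x\mapsto u(\lambda)x$ is a bijection from $pA$ onto $\cN_\lambda$ for each $\lambda\in S$. A {\em cokernel frame of type $q$} on $S$ is a continuous map $t:S\to qA$ such that $x\mapsto xt(\lambda)$ is a bijection from $Aq$ onto $\cL_\lambda$ for each $\lambda\in S$.
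\end{definition}

A cokernel frame is just a kernel frame in the opposite algebra. Note also that the zero map is a kernel frame of type $0$ on $\rho_l(a)$ and a cokernel frame of type $0$ on $\rho_r(a)$.

This section is devoted to the following theorem and its corollary.

\begin{theorem}\label{Main}
For every nonempty compact set $K\subset\reg(a)$, the following assertions are equivalent:
\begin{itemize}
\item[\rm (i)] $a$ has a generalized resolvent on some open neighborhood of $K$;
\item[\rm (ii)] $a$ has a kernel frame and a cokernel frame on $K$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{Auto}
Let $\Omega\subset\reg(a)$ be a domain. Suppose that $\Omega$ is simply connected, or that $\Inv(pAp)$ is connected for every nonzero idempotent $p\in A$. Then $a$ has a generalized resolvent on every open set whose closure is a compact subset of $\Omega$.
\end{corollary}

We shall use the Oka--Grauert principle for Banach algebras, which is due to Bungart \cite{Bun}. A proof for plane sets can be found in \cite[Chapter~5]{GL}.

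\begin{theorem}[Bungart]\label{Oka}
Let $\cB$ be a unital Banach algebra and let $(D_i)$ be an open cover of an open set $\Omega\subset\C$. Let $\gamma_{ij}:D_i\cap D_j\to\Inv(\cB)$ be holomorphic maps with $\gamma_{ij}\gamma_{jk}=\gamma_{ik}$ on $D_i\cap D_j\cap D_k$. If there are continuous maps $h_i:D_i\to\Inv(\cB)$ with $\gamma_{ij}=h_ih_j^{-1}$, then there are holomorphic maps with the same property.
\end{theorem}

The continuous maps $h_i$ exist exactly when the principal bundle defined by $(\gamma_{ij})$ is topologically trivial. For a domain $\Omega$, this is the case if $\Omega$ is simply connected, since $\Omega$ is then contractible. It is also the case if $\Inv(\cB)$ is connected, since $\Omega$ has the homotopy type of a graph.

The first two lemmas below put standard facts about bundles in the form that we need.

\begin{lemma}\label{Local}
For each $\mu\in\reg(a)$, there are an open disc $D\subset\reg(a)$ centered at $\mu$ and a holomorphic map $c:D\to\Inv(A)$ such that $c(\mu)=1$ and $c(\lambda)\cN_\mu=\cN_\lambda$ for all $\lambda\in D$. Consequently, $\rho_l(a)$ and $\rho_r(a)$ are open and closed in $\reg(a)$, and $\reg(a)\neq\C$.
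\end{lemma}

\begin{proof}
Let $g$ be as in Definition~\ref{DefReg}, and put
\[
e(\lambda):=1-g(\lambda)a_\lambda,\qquad c(\lambda):=e(\lambda)e(\mu)+(1-e(\lambda))(1-e(\mu)).
\]
Then $c(\mu)=1$, so $c$ is invertible on a disc around $\mu$. Since $c(\lambda)e(\mu)=e(\lambda)c(\lambda)$, the first assertion follows from (\ref{NL}).

Again by (\ref{NL}), $\rho_l(a)=\{\lambda\in\reg(a):\cN_\lambda=\{0\}\}$, and this set is open and closed in $\reg(a)$ by the first assertion. The opposite algebra gives the same for $\rho_r(a)$. If $\reg(a)$ were $\C$, the nonempty set $\rho_l(a)\cap\rho_r(a)$ would be $\C$, and $a$ would have empty spectrum.
\end{proof}

\begin{lemma}\label{Frames}
Let $p\in A$ be an idempotent, and let ``frame'' mean ``kernel frame of type~$p$''.
\begin{itemize}
\item[\rm (a)] A frame on a compact set $K\subset\reg(a)$ extends to a frame on an open neighborhood of $K$.
\item[\rm (b)] If an open set $\Omega\subset\reg(a)$ carries a frame, then it carries a holomorphic frame.
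\item[\rm (c)] Let $\Omega\subset\reg(a)$ be a domain containing a point $\mu$ with $\cN_\mu=pA$. If $\Omega$ is simply connected or $\Inv(pAp)$ is connected, then $\Omega$ carries a frame.
\end{itemize}
\end{lemma}

\begin{proof}
The case $p=0$ follows from Lemma~\ref{Local}, so assume $p\neq0$. Let $\mu$, $D$ and $c$ be as in that lemma. If $u$ is a map on a subset of $D$ with $u(\lambda)\in\cN_\lambda\cap Ap$, consider the bounded linear operators
\[
\Lambda_u(\lambda):x\in pA\mapsto c(\lambda)^{-1}u(\lambda)x\in\cN_\mu.
\]
They depend continuously (resp.\ holomorphically) on $\lambda$ if $u$ does. A continuous $u$ is a frame if and only if all of them are invertible.

\smallskip\noindent
(a): Convex combinations of inner inverses are inner inverses. Hence a partition of unity gives a continuous map $g:\reg(a)\to A$ with $a_\lambda g(\lambda)a_\lambda=a_\lambda$. By Dugundji's extension theorem, the given frame extends to a continuous map $\hat u:\C\to Ap$. The map $u(\lambda):=(1-g(\lambda)a_\lambda)\hat u(\lambda)$ is continuous on $\reg(a)$, takes values in $\cN_\lambda\cap Ap$ and agrees with the given frame on $K$. Since invertibility of $\Lambda_u(\lambda)$ is an open condition, $u$ is a frame near each point of $K$.

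\smallskip\noindent
(b) and (c): Let $u$ and $\tilde u$ be frames on the same set. There is a unique $\gamma(\lambda)\in pA$ with $\tilde u(\lambda)=u(\lambda)\gamma(\lambda)$. Uniqueness gives $\gamma(\lambda)=\gamma(\lambda)p$, and exchanging $u$ and $\tilde u$ shows that $\gamma(\lambda)\in\Inv(pAp)$. Locally,
\[
\gamma(\lambda)=\Lambda_u(\lambda)^{-1}\big(c(\lambda)^{-1}\tilde u(\lambda)\big).
\]
Thus $\gamma$ is continuous, and it is holomorphic if $u$ and $\tilde u$ are.

If $u_0$ is a frame at one point $\nu\in D$, then $c(\lambda)c(\nu)^{-1}u_0$ is a holomorphic frame on $D$. So the set of points that carry a frame is open and closed in $\reg(a)$. It contains $\Omega$ in both (b) and (c), because in (c) the element $p$ is a frame at $\mu$. Therefore we can cover $\Omega$ by discs $D_i\subset\Omega$ carrying holomorphic frames $u_i$. Write $u_j=u_i\gamma_{ij}$ on $D_i\cap D_j$. The maps $\gamma_{ij}$ are holomorphic and $\gamma_{ij}\gamma_{jk}=\gamma_{ik}$.

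The formula $u=u_ih_i$ on $D_i$ matches the frames (resp.\ holomorphic frames) $u$ on $\Omega$ with the families of continuous (resp.\ holomorphic) maps $h_i:D_i\to\Inv(pAp)$ satisfying $\gamma_{ij}=h_ih_j^{-1}$. Now (b) follows from Theorem~\ref{Oka}, and (c) from the comment after it.
\end{proof}

We come to the main lemma, which produces a side condition independent of $\lambda$. Step~1 of its proof is the maximal ideal argument of Allan \cite{All1}.

\begin{lemma}\label{Key}
Suppose that $a$ has a kernel frame of type $p$ on a nonempty compact set $K\subset\reg(a)$. Then there are a kernel frame $u$ of type $p$ on an open set $U\supset K$ and an element $v\in pA$ such that
\[
v\,u(\lambda)=p\ \ \text{ for all }\lambda\in U.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{Frames}, there is a holomorphic kernel frame $u_0$ of type $p$ on an open set $\Omega\supset K$. If $p=0$, take $u:=u_0$ and $v:=0$. Assume $p\neq0$.

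Call a function on $K$ {\em rational} if it has the form $P/s$, where $P$ is a polynomial with coefficients in $A$ and $s$ is a scalar polynomial without zeros in $K$. Let $\cR$ be the closure of the algebra of rational functions in $C(K,A)$. Approximating a Cauchy integral by Riemann sums, we see that $u_0|_K\in\cR$.

\medskip\noindent
\textbf{Step 1.} \textit{There exists $y\in p\cR$ with $y(\lambda)u_0(\lambda)=p$ for all $\lambda\in K$.}

\smallskip
The set $\cJ:=\{yu_0:y\in p\cR\}$ is a left ideal of the Banach algebra $\cB:=p\cR p$, whose unit is the constant function $p$. Suppose that $p\notin\cJ$. Then $\cJ$ lies in a maximal left ideal $\cM$, which is closed.

The function $z(\lambda):=\lambda p$ is central in $\cB$. Hence multiplication by $z$ is a bounded endomorphism of the simple Banach $\cB$-module $\cB/\cM$. Let $\mu$ be a point of its spectrum. An endomorphism of a simple module is either bijective or zero, and so
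\[
(z-\mu p)\cB\subset\cM.
\]
We have $\mu\in K$, for otherwise $z-\mu p$ would be invertible in $\cB$. If $h\in\cB$ is rational, then $h-h(\mu)\in(z-\mu p)\cB$. By density,
\begin{equation}\label{Eval}
h-h(\mu)\in\cM\ \ \text{ for all }h\in\cB.
\end{equation}

Write $\cN_\mu=eA$ with $e$ idempotent, and choose $y_0\in pA$ with $u_0(\mu)y_0=e$. Then
\[
u_0(\mu)\,y_0u_0(\mu)=eu_0(\mu)=u_0(\mu)\,p.
\]
Since $u_0$ is a frame, $y_0u_0(\mu)=p$. Applying (\ref{Eval}) to $h:=y_0u_0\in\cJ\subset\cM$, we get $p\in\cM$, which is impossible.

\medskip\noindent
\textbf{Step 2.} \textit{There is a polynomial $P$ with coefficients in $pA$ such that $P(\lambda)u_0(\lambda)\in\Inv(pAp)$ for all $\lambda\in K$.}

\smallskip
Approximate $y$ by a rational function $P/s$, where $P$ has coefficients in $pA$, so closely that
\[
\|s(\lambda)^{-1}P(\lambda)u_0(\lambda)-p\|<1\ \ \text{ for all }\lambda\in K.
\]
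Then $s(\lambda)^{-1}P(\lambda)u_0(\lambda)$ is invertible in $pAp$. It remains invertible after multiplication by the nonzero scalar $s(\lambda)$.

\medskip\noindent
\textbf{Step 3.} \textit{The polynomial can be replaced by a constant.}

\smallskip
Write $P(\lambda)=\sum_{j=0}^n\lambda^jc_j$ and define
\[
v:=\sum_{j=0}^n c_ja^j\in pA.
\]
Since $u_0(\lambda)\in\cN_\lambda$, we have $a^ju_0(\lambda)=\lambda^ju_0(\lambda)$ for every $j$. Therefore
\[
v\,u_0(\lambda)=P(\lambda)u_0(\lambda)\ \ \text{ for all }\lambda\in\Omega.
\]
By Step~2, the open set $U:=\{\lambda\in\Omega:vu_0(\lambda)\in\Inv(pAp)\}$ contains $K$. The frame $u(\lambda):=u_0(\lambda)(vu_0(\lambda))^{-1}$ on $U$ has the required property.
\end{proof}

The link between generalized resolvents and fixed complements of kernels and ranges is known for operators (see \cite{BM97}). In the next proof we carry out the corresponding computation in $A$.

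\begin{proof}[Proof of Theorem~\ref{Main}]
(i) $\Rightarrow$ (ii): Let $R$ be a generalized resolvent near $K$ and put $e(\lambda):=1-R(\lambda)a_\lambda$. Left multiplication by $e(\lambda)$ is a projection of $A$ onto $\cN_\lambda$ with kernel $R(\lambda)a_\lambda A=R(\lambda)A$. By (\ref{RI2}), this kernel does not depend on $\lambda$. Fix $\mu\in K$ and let $p:=e(\mu)$. Then $pA$ is a complement of the common kernel, so $e(\lambda)$ maps $pA$ bijectively onto $\cN_\lambda$. Thus $\lambda\mapsto e(\lambda)p$ is a kernel frame. Since the values of $R$ commute, the same argument applies in the opposite algebra and gives a cokernel frame.

\smallskip\noindent
(ii) $\Rightarrow$ (i): Let $p$ and $q$ be the types of the given frames. Apply Lemma~\ref{Key} in $A$ and in the opposite algebra. We obtain an open set $U\supset K$, a kernel frame $u$ and a cokernel frame $t$ on $U$, and elements $v\in pA$ and $w\in Aq$ such that
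\[
vu(\lambda)=p\ \ \text{ and }\ \ t(\lambda)w=q\ \ \text{ for all }\lambda\in U.
\]
Since $\cN_\lambda=u(\lambda)A$ and $\cL_\lambda=At(\lambda)$, it follows that
\begin{equation}\label{Kill}
(1-u(\lambda)v)\,\cN_\lambda=\{0\}\ \ \text{ and }\ \ \cL_\lambda\,(1-wt(\lambda))=\{0\}.
\end{equation}
For each $\lambda\in U$, choose any inner inverse $g_\lambda$ of $a_\lambda$ and define
\[
R(\lambda):=(1-u(\lambda)v)\,g_\lambda\,(1-wt(\lambda)).
\]
From $a_\lambda u(\lambda)=0$, $t(\lambda)a_\lambda=0$, (\ref{NL}) and (\ref{Kill}), we get
\begin{align*}
R(\lambda)a_\lambda&=(1-u(\lambda)v)\,g_\lambda a_\lambda=1-u(\lambda)v,\\
a_\lambda R(\lambda)&=a_\lambda g_\lambda\,(1-wt(\lambda))=1-wt(\lambda).
\end{align*}
In particular, $a_\lambda R(\lambda)a_\lambda=a_\lambda$. Moreover, $v=pv$ and $w=wq$ imply that $vR(\lambda)=0$ and $R(\lambda)w=0$ for all $\lambda\in U$. Consequently, for all $\lambda,\mu\in U$,
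\begin{align*}
R(\lambda)a_\lambda R(\mu)&=(1-u(\lambda)v)R(\mu)=R(\mu),\\
R(\lambda)a_\mu R(\mu)&=R(\lambda)(1-wt(\mu))=R(\lambda).
\end{align*}
Taking $\mu=\lambda$ shows that $R(\lambda)$ is a generalized inverse of $a_\lambda$. Subtracting the first equality from the second gives (\ref{RI}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Auto}]
Fix $\mu\in\Omega$. By (\ref{NL}), there are idempotents $p$ and $q$ with $\cN_\mu=pA$ and $\cL_\mu=Aq$. Lemma~\ref{Frames}(c), applied in $A$ and in the opposite algebra, gives a kernel frame and a cokernel frame on $\Omega$. Hence Theorem~\ref{Main} applies to every nonempty compact subset of $\Omega$.
\end{proof}

\begin{remark}
In a von Neumann algebra, every idempotent is similar to an orthogonal projection $p$, and $\Inv(pAp)$ is connected. So Corollary~\ref{Auto} applies to all domains in $\reg(a)$ in that setting. We shall see in Theorem~\ref{Lp} that the corollary fails for general Banach algebras if both of its hypotheses are dropped. By the example in \cite{Gol}, one cannot expect a generalized resolvent on the whole of $\Omega$, even when $\Omega$ is a disc.
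\end{remark}

\section{Spectral radii of one-sided and generalized inverses}\label{SecZem}

We can now extend the formula of Badea and Mbekhta \cite{BM97,BM99} to all Banach algebras.

\begin{theorem}\label{Radius}
If $0\in\reg(a)$, then
\[
\dist(0,\C\setminus\reg(a))=\sup\Big\{\frac1{r(b)}:b\in A,\ aba=a\Big\}.
\]
The supremum does not change if $b$ is restricted to the generalized inverses of $a$.
\end{theorem}

\begin{proof}
Let $d:=\dist(0,\C\setminus\reg(a))$. Then $0<d<\infty$ by Lemma~\ref{Local}.

\medskip\noindent
\textbf{Step 1.} \textit{If $aba=a$, then $r(b)\geq1/d$.}

\smallskip
This is the elementary half of the theorem. Consider the idempotents $p:=1-ba$ and $q:=1-ab$, which satisfy $ap=0$ and $qa=0$, and let $\Delta:=\{\lambda\in\C:|\lambda|\,r(b)<1\}$. We have
\begin{equation}\label{Three}
a_\lambda b=(1-\lambda b)-q,\qquad ba_\lambda=(1-\lambda b)-p,\qquad a_\lambda=(1-\lambda b)a-\lambda p.
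\end{equation}
For $\lambda\in\Delta$, put $F(\lambda):=q(1-\lambda b)^{-1}p$. The first and third equalities in (\ref{Three}) give
\begin{equation}\label{Defect}
a_\lambda\, b(1-\lambda b)^{-1}a_\lambda=a_\lambda-q(1-\lambda b)^{-1}a_\lambda=a_\lambda+\lambda F(\lambda).
\end{equation}

We claim that $F=0$. Let $g(\lambda)$ be a holomorphic inner inverse of $a_\lambda$ near $0$ and let $e(\lambda):=1-g(\lambda)a_\lambda$. Multiplying $a_\lambda e(\lambda)=0$ on the left by $b$ and by $q$, we find that
\[
e(\lambda)=(1-\lambda b)^{-1}pe(\lambda)\ \ \text{ and }\ \ qe(\lambda)=0
\]
for all small $\lambda\neq0$. Hence $F(\lambda)\,pe(\lambda)p=qe(\lambda)p=0$. Since $e(0)p=p$, the element $pe(\lambda)p$ is invertible in $pAp$ for small $\lambda$. Thus $F$ vanishes on a punctured neighborhood of $0$, and so on all of $\Delta$.

By (\ref{Defect}), $b(1-\lambda b)^{-1}$ is a holomorphic inner inverse of $a_\lambda$ on $\Delta$. Therefore $\Delta\subset\reg(a)$, that is, $r(b)\geq1/d$.

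\medskip\noindent
\textbf{Step 2.} \textit{If $0<\delta<d$, then $a$ has a generalized inverse $b$ with $r(b)\leq1/\delta$.}

\smallskip
By Corollary~\ref{Auto}, applied to $\Omega:=\{|\lambda|<d\}$, there is a generalized resolvent $R$ of $a$ on $\{|\lambda|<\delta\}$. Let $b:=R(0)$. By (\ref{RI}), $R(\lambda)-b=\lambda R(\lambda)b=\lambda bR(\lambda)$, whence
\[
(1+\lambda R(\lambda))(1-\lambda b)=(1-\lambda b)(1+\lambda R(\lambda))=1\ \ \text{ whenever }|\lambda|<\delta.
\]
This shows that $r(b)\leq1/\delta$.
\end{proof}

\begin{corollary}[Zem\'anek's conjecture]\label{Zem}
Let $A$ be any complex unital Banach algebra. If $a\in A$ is left invertible, then
\[
\dist(0,\sigma_l(a))=\sup\Big\{\frac1{r(b)}:b\in A,\ ba=1\Big\}.
\]
If $a$ is right invertible, then the same formula holds with $\sigma_r(a)$ and $ab=1$.
\end{corollary}

\begin{proof}
Let $a$ be left invertible. Then $aba=a$ if and only if $ba=1$. By Lemma~\ref{Local}, a disc centered at $0$ lies in $\reg(a)$ if and only if it lies in $\rho_l(a)$. So the formula follows from Theorem~\ref{Radius}. The other case is symmetric.
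\end{proof}

\begin{remark}
For Corollary~\ref{Zem} alone, Theorem~\ref{Oka} can be avoided. Let $\Omega\subset\rho_r(a)$ be a disc centered at $0$. Allan's theorem \cite{All2} gives a holomorphic right inverse $g(\lambda)$ of $a_\lambda$ on $\Omega$. Put $e(\lambda):=1-g(\lambda)a_\lambda$ and $p:=e(0)$. The solution of Kato's equation $c'=(e'e-ee')c$, $c(0)=1$, is invertible and satisfies $ec=cp$ \cite[Section~II.4.2]{Kat}. In the proof of Lemma~\ref{Key} we may then take $u_0:=cp$ and $y:=pc^{-1}$, and let $P$ be a Taylor polynomial of $y$.
\end{remark}

For Fredholm pencils $T-\lambda S$ there is a formula similar to that of Theorem~\ref{Radius}, involving the numbers $r(SL)$ with $TLT=T$ \cite{BM00}. Step~3 of the proof of Lemma~\ref{Key} uses the fact that $\lambda$ is multiplied by the unit of the algebra. The next example shows that this restriction cannot be removed.

\begin{example}\label{Pencil}
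Let $A$ be the algebra of $2\times2$ matrices over the disc algebra, let $z$ be the coordinate function, and put
\[
a:=\begin{pmatrix}1&z\\0&0\end{pmatrix},\qquad
s:=\begin{pmatrix}z&0\\0&0\end{pmatrix},\qquad
g(\lambda):=\begin{pmatrix}1&0\\\lambda&0\end{pmatrix}.
\]
Then $g(\lambda)$ is an inner inverse of $a-\lambda s$ for every $\lambda\in\C$, so the pencil is regular on the whole plane. However, if $b=(b_{ij})$ satisfies $aba=a$, then $b_{11}+zb_{21}=1$. By the maximum principle,
\[
r(sb)=\|zb_{11}\|_\infty=\|b_{11}\|_\infty\geq|b_{11}(0)|=1.
\]
Thus the supremum of the numbers $1/r(sb)$ is at most $1$.
\end{example}

\section{Generalized hyperbolic operators on Banach spaces}\label{SecGH}

In this section $X$ is a nonzero Banach space, $L(X)$ is the algebra of bounded operators on $X$, $GL(X):=\Inv(L(X))$ and $\T$ is the unit circle. The letter $p$ now denotes an exponent.

Following \cite[Definition~1]{BCDFP}, we call $T\in L(X)$ {\em generalized hyperbolic} if $X=M\oplus N$ for closed subspaces $M$ and $N$ such that $T(M)\subset M$, $T|_N$ is an isomorphism onto $T(N)\supset N$, and
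\[
r(T|_M)<1\ \ \text{ and }\ \ r\big((T|_N)^{-1}|_N\big)<1.
\]
For the algebra $L(X)$, Zem\'anek's formula amounts to the existence of a splitting of this kind.

\begin{corollary}
For $T\in L(X)$, the following assertions are equivalent:
\begin{itemize}
\item[\rm (i)] $T-\lambda$ is right invertible whenever $|\lambda|\leq1$;
\item[\rm (ii)] $T$ has a right inverse $S$ with $r(S)<1$;
\item[\rm (iii)] $T$ is surjective and generalized hyperbolic with $M=\Ker T$.
\end{itemize}
\end{corollary}

\begin{proof}
Corollary~\ref{Zem} gives (i) $\Leftrightarrow$ (ii). If (ii) holds, then (iii) holds with $N:=S(X)$. If (iii) holds, then $T(N)=X$ and $S:=(T|_N)^{-1}$ is a right inverse of $T$. Since $S^{n+1}=(S|_N)^nS$, we have $r(S)<1$.
\end{proof}

For invertible operators the disc is replaced by the circle, and topology comes into play. We say that $T$ has {\em trivial eigenbundle} if there are a Banach space $E$ and a norm continuous map $u:\T\to L(E,X)$ such that each $u(\lambda)$ is an isomorphism from $E$ onto $\Ker(T-\lambda)$.

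\begin{theorem}\label{GH}
For $T\in GL(X)$, the following assertions are equivalent:
\begin{itemize}
\item[\rm (i)] $T$ is generalized hyperbolic;
\item[\rm (ii)] $T$ has a right resolvent on a neighborhood of $\T$;
\item[\rm (iii)] $\sigma_r(T)\cap\T=\emptyset$ and $T$ has trivial eigenbundle.
\end{itemize}
\end{theorem}

The equivalence (i) $\Leftrightarrow$ (ii) is due to Pituk \cite[Theorem~C]{Pit}. We recall his argument to keep the article self-contained.

\begin{proof}
(ii) $\Leftrightarrow$ (iii): Under either assumption $\T\subset\rho_r(T)$, so the zero map is a cokernel frame on $\T$. In the algebra $L(X)$, the space $\cN_\lambda$ consists of the operators with range in $\Ker(T-\lambda)$. Testing on rank one operators, we see that a kernel frame of type $\Pi$ is the same thing as a norm continuous family of isomorphisms from $\Pi(X)$ onto $\Ker(T-\lambda)$, composed with the projection $\Pi$. Thus a kernel frame on $\T$ makes the eigenbundle trivial. Conversely, if $u$ trivializes the eigenbundle and $\Pi$ is a projection onto $\Ker(T-1)$, then $u(\lambda)u(1)^{-1}\Pi$ is a kernel frame. Now apply Theorem~\ref{Main}.

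\smallskip\noindent
(i) $\Rightarrow$ (ii): Let $P_M$ and $P_N$ be the projections of the splitting. For $\lambda$ near $\T$, put
\[
R(\lambda):=(T|_M-\lambda)^{-1}P_M+T^{-1}(I-\lambda T^{-1}|_N)^{-1}P_N.
\]
This is a right inverse of $T-\lambda$ whose range is the fixed subspace $Y=M+T^{-1}(N)$. Hence $R(\lambda)(T-\lambda)$ is a projection onto $Y$, and $R(\lambda)(T-\lambda)R(\mu)=R(\mu)$. Since also $R(\lambda)(T-\mu)R(\mu)=R(\lambda)$, we obtain (\ref{RI}).

\smallskip\noindent
(ii) $\Rightarrow$ (i): Expand the right resolvent as $R(\lambda)=\sum_{n\in\Z}\lambda^nC_n$ on an annulus around $\T$, and put $P:=-C_{-1}$. Comparing coefficients in $(T-\lambda)R(\lambda)=I$ gives
\begin{equation}\label{Coef}
C_{-k-1}=-T^kP\ \ \text{ and }\ \ C_k=T^{-k-1}(I-P)\ \ \ (k\geq0).
\end{equation}
For $\mu$ in the annulus with $|\mu|>1$, (\ref{RI}) yields
\[
PR(\mu)=-\frac1{2\pi i}\int_\T\frac{R(\lambda)-R(\mu)}{\lambda-\mu}\,d\lambda=\sum_{n<0}\mu^nC_n.
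\]
Thus $PC_{-1}=C_{-1}$, $PC_{-2}=C_{-2}$ and $PC_0=0$. By (\ref{Coef}), $P$ is a projection, $M:=P(X)$ is invariant under $T$, and $N:=\Ker P$ is invariant under $T^{-1}$. Finally, $\|C_n\|$ decays exponentially as $|n|\to\infty$, so (\ref{Coef}) gives $r(T|_M)<1$ and $r(T^{-1}|_N)<1$.
\end{proof}

Recall that $T\in GL(X)$ has the {\em shadowing property} if for every $\eps>0$ there is $\delta>0$ with the following property: whenever $\sup_{n\in\Z}\|x_{n+1}-Tx_n\|\leq\delta$, some $x\in X$ satisfies $\sup_{n\in\Z}\|x_n-T^nx\|\leq\eps$. Dragi\v{c}evi\'c and Pituk proved that \textit{$T\in GL(X)$ has the shadowing property if and only if $T-\lambda$ is surjective for all $\lambda\in\T$} \cite[Theorem~2.2]{DP}.

\begin{corollary}\label{Classical}
Let $X$ be a Hilbert space of arbitrary dimension, $\ell^p$ $(1\leq p<\infty)$ or $c_0$.
\begin{itemize}
\item[\rm (a)] Every $T\in L(X)$ has a generalized resolvent on each bounded domain whose closure lies in $\reg(T)$.
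\item[\rm (b)] $T\in GL(X)$ is generalized hyperbolic if and only if $\sigma_r(T)\cap\T=\emptyset$.
\item[\rm (c)] If $X$ is a Hilbert space or $\ell^1$, then $T\in GL(X)$ is generalized hyperbolic if and only if it has the shadowing property.
\end{itemize}
\end{corollary}

\begin{proof}
The group $GL(E)$ is connected for every nonzero complemented subspace $E$ of $X$. For Hilbert spaces, this follows from the polar decomposition and the spectral theorem. In the other cases, $E$ is finite-dimensional or isomorphic to $X$ by Pe{\l}czy\'nski's theorem \cite[Chapter~2]{AK}, and $GL(X)$ is contractible by theorems of Arlt and Neubauer (see \cite{Mit}). Since $\Pi L(X)\Pi\cong L(\Pi(X))$ for every projection $\Pi$, Corollary~\ref{Auto} gives (a). Assertion (b) follows from (a) and Theorem~\ref{GH}. Surjective operators on Hilbert spaces and on $\ell^1$ are right invertible, so (c) follows from (b) and the theorem of Dragi\v{c}evi\'c and Pituk.
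\end{proof}

For Hilbert spaces, (a) is due to Badea and Mbekhta \cite{BM99}. For separable Hilbert spaces, (b) and (c) are due to Pituk \cite{Pit}. Assertion (c) is false on $\ell^p$ for $1<p<\infty$, $p\neq2$ \cite{MNST}.

The operators in \cite{MNST,Pit} that have the shadowing property without being generalized hyperbolic all have right spectrum meeting $\T$. We now show that there is a second obstruction.

\begin{theorem}\label{Lp}
Let $1<p<\infty$, $p\neq2$. There exists $T\in GL(L^p[0,1])$ with $\sigma_r(T)\cap\T=\emptyset$ that has no right resolvent on any neighborhood of $\T$. In particular, $T$ is not generalized hyperbolic.
\end{theorem}

\begin{proof}
By Theorem~\ref{GH}, we need an invertible operator with $\sigma_r(T)\cap\T=\emptyset$ whose eigenbundle is not trivial. We combine three classical devices: Douady's disconnected linear group \cite{Dou}, the infinite repetition trick used in the study of linear groups (see \cite{Mit}), and companion operators.

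\medskip\noindent
\textbf{Step 1.} \textit{Let $E:=\ell^p\oplus\ell^2$. The operator}
\[
V(x,y):=\big((x_1,x_2,\ldots),(x_0,y_0,y_1,\ldots)\big)
\]
\textit{belongs to $GL(E)$ and cannot be joined to $I$ by a path in $GL(E)$.}

\smallskip
Clearly $V$ is invertible. Write operators on $E$ as $2\times2$ matrices. If $G\in GL(E)$ and $H:=G^{-1}$, then $I-G_{11}H_{11}=G_{12}H_{21}$ and $I-H_{11}G_{11}=H_{12}G_{21}$. These operators on $\ell^p$ factor through $\ell^2$, so they are compact by Pitt's theorem \cite[Chapter~2]{AK}. Thus $G_{11}$ is Fredholm, and its index is a locally constant function of $G$. This index is $0$ for $I$ and $1$ for $V$.

\medskip\noindent
\textbf{Step 2.} \textit{A loop of right invertible operators.}

\smallskip
For $t\in[0,1]$, let $O_t\in GL(E\oplus E)$ be given by the scalar rotation matrix of angle $\pi t/2$, and put
\[
\Gamma_t:=(V\oplus I)\,O_t\,(V^{-1}\oplus I)\,O_t^{-1}.
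\]
Then $\Gamma_0=I$ and $\Gamma_1=V\oplus V^{-1}$. On the space $Z:=\ell^p(E)$ of $p$-summable sequences in $E$, define
\[
H_t:=(\Gamma_t\oplus\Gamma_t\oplus\cdots)(I_E\oplus\Gamma_t\oplus\Gamma_t\oplus\cdots).
\]
This is a norm continuous path in $GL(Z)$ from $H_0=I$ to $H_1=V\oplus I_E\oplus I_E\oplus\cdots$.

Let $B$ and $F$ be the backward and forward shifts on $Z$, and let $j:E\to Z$ be the inclusion of the first coordinate. Then $BH_1^{-1}=B$, $H_1F=F$ and $H_1j=jV$. Hence
\[
W(e^{2\pi it}):=BH_t^{-1}\ \ \text{ and }\ \ S(e^{2\pi it}):=H_tF
\]
are well-defined continuous maps from $\T$ into $L(Z)$. They satisfy $W(\lambda)S(\lambda)=I$ and $\Ker W(e^{2\pi it})=H_tj(E)$.

\medskip\noindent
\textbf{Step 3.} \textit{Passage to a monic polynomial.}

\smallskip
By Fej\'er's theorem, $W$ is a uniform limit of trigonometric polynomials with coefficients in $L(Z)$. So we can choose $n\geq1$, $C_k\in L(Z)$ and a small $\eps>0$ such that
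\[
W_1(\lambda):=\sum_{|k|<n}\lambda^kC_k+\eps(\lambda^n+\lambda^{-n})I
\]
satisfies $\|S(\lambda)(W_1(\lambda)-W(\lambda))\|<1$ on $\T$. Then $D:=I+S(W_1-W)$ is a continuous map from $\T$ into $GL(Z)$, and $W_1=WD$. With $m:=2n$, we have
\[
Q(\lambda):=\eps^{-1}\lambda^nW_1(\lambda)=\lambda^mI+\sum_{k=0}^{m-1}\lambda^kQ_k,\ \ \text{ where }Q_0=I.
\]
For $\lambda=e^{2\pi it}$, the operator $Q(\lambda)$ is right invertible and its kernel is $D(\lambda)^{-1}H_tj(E)$.

\medskip\noindent
\textbf{Step 4.} \textit{The companion operator.}

\smallskip
Define $T_0\in L(Z^m)$ by
\[
T_0(z_0,\ldots,z_{m-1}):=\Big(z_1,\ldots,z_{m-1},-\sum_{k=0}^{m-1}Q_kz_k\Big).
\]
It is invertible because $Q_0=I$. The first $m-1$ coordinates of the equation $(T_0-\lambda)z=y$ say that
\[
z_k=\lambda^kz_0+\sum_{i=0}^{k-1}\lambda^{k-1-i}y_i\ \ \ (1\leq k\leq m-1).
\]
After this substitution, the last coordinate takes the form $Q(\lambda)z_0=\Theta_\lambda y$, with $\Theta_\lambda:Z^m\to Z$ bounded and linear. Thus, for $\lambda\in\T$, the operator $T_0-\lambda$ is right invertible and its kernel is $J_\lambda(\Ker Q(\lambda))$, where $J_\lambda z_0:=(z_0,\lambda z_0,\ldots,\lambda^{m-1}z_0)$. Consequently,
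\[
\iota_t:=J_\lambda D(\lambda)^{-1}H_tj\ \ \ \ (\lambda=e^{2\pi it},\ 0\leq t\leq1)
\]
is a norm continuous path of isomorphisms from $E$ onto $\Ker(T_0-\lambda)$, and $\iota_1=\iota_0V$.

Suppose that $u:\T\to L(E_1,Z^m)$ trivializes the eigenbundle of $T_0$. By compactness, the operators $u(\lambda)$ are uniformly bounded below. Hence $G_t:=u(e^{2\pi it})^{-1}\iota_t$ is a norm continuous path of isomorphisms from $E$ onto $E_1$ with $G_1=G_0V$. Then $G_0^{-1}G_t$ joins $I$ to $V$ in $GL(E)$, contrary to Step~1.

\medskip\noindent
\textbf{Step 5.} \textit{Transfer to $L^p:=L^p[0,1]$.}

\smallskip
Both $\ell^p$ and $\ell^2$ are isomorphic to complemented subspaces of $L^p$ \cite[Chapter~6]{AK}, and $\ell^p(L^p)\cong L^p$. Therefore $L^p\cong Z^m\oplus X_1$ for some Banach space $X_1$. The operator $T:=T_0\oplus2I_{X_1}$ is invertible, its right spectrum misses $\T$, and its eigenspaces over $\T$ are those of $T_0$.
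\end{proof}

\begin{remark}
Messaoudi, Tofanin Neto, Saavedra and Tsokanos \cite{MNST} call $T\in GL(X)$ {\em pseudo-hyperbolic} if $\|T^nP\|$ and $\|T^{-n}(I-P)\|$ decay exponentially for some $P\in L(X)$. They show that this is equivalent to $\sigma_r(T)\cap\T=\emptyset$ and that it implies strong structural stability. By Corollary~\ref{Classical} and Theorem~\ref{Lp}, pseudo-hyperbolicity coincides with generalized hyperbolicity on $\ell^p$ but not on $L^p[0,1]$, for $1<p<\infty$, $p\neq2$. In view of their results, the operator of Theorem~\ref{Lp} is also structurally stable without being generalized hyperbolic.
\end{remark}

\section{Open questions}\label{SecOpen}

The proof of Theorem~\ref{Lp} needs a complemented subspace with disconnected linear group, while Corollary~\ref{Classical} covers spaces that have no such subspace. This does not give a complete classification.

\medskip\noindent
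\textbf{Problem A.} For which Banach spaces $X$ is every $T\in GL(X)$ with $\sigma_r(T)\cap\T=\emptyset$ generalized hyperbolic? Do $L^1[0,1]$ and $C[0,1]$ have this property?

\medskip
Example~\ref{Pencil} relies on the maximum principle, and the algebra used there is not of the form $L(X)$.

\medskip\noindent
\textbf{Problem B.} Let $T,S:X\to Y$ be bounded operators between Banach spaces such that $T-\lambda S$ is right invertible whenever $|\lambda|\leq1$. Must $T$ have a right inverse $L$ with $r(SL)<1$?

\begin{thebibliography}{99}

\bibitem{AK} F. Albiac and N. J. Kalton,
\textit{Topics in Banach Space Theory}, Graduate Texts in Mathematics, 233, Springer, New York, 2006.

\bibitem{All1} G. R. Allan,
\textit{On one-sided inverses in Banach algebras of holomorphic vector-valued functions}, J. London Math.\ Soc.\ \textbf{42} (1967), 463--470.

\bibitem{All2} G. R. Allan,
\textit{Holomorphic vector-valued functions on a domain of holomorphy}, J. London Math.\ Soc.\ \textbf{42} (1967), 509--513.

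\bibitem{AC} C. Apostol and K. Clancey,
\textit{On generalized resolvents}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{58} (1976), 163--168.

\bibitem{AFHV} C. Apostol, L. A. Fialkow, D. A. Herrero and D. Voiculescu,
\textit{Approximation of Hilbert Space Operators, Vol.\ II}, Pitman, Boston, 1984.

\bibitem{BM97} C. Badea and M. Mbekhta,
\textit{Generalized inverses and the maximal radius of regularity of a Fredholm operator}, Integral Equations Operator Theory \textbf{28} (1997), 133--146.

\bibitem{BM99} C. Badea and M. Mbekhta,
\textit{Compressions of resolvents and maximal radius of regularity}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{351} (1999), no.\ 7, 2949--2960.

\bibitem{BM00} C. Badea and M. Mbekhta,
\textit{The stability radius of linear operator pencils}, arXiv:math/0011229 (2000).

\bibitem{BCDFP} N. C. Bernardes Jr., B. M. Caraballo, U. B. Darji, V. V. F\'avaro and A. Peris,
\textit{Generalized hyperbolicity, stability and expansivity for operators on locally convex spaces}, arXiv:2403.02843 (2024).

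\bibitem{BCDMP} N. C. Bernardes Jr., P. R. Cirilo, U. B. Darji, A. Messaoudi and E. R. Pujals,
\textit{Expansivity and shadowing in linear dynamics}, J. Math.\ Anal.\ Appl.\ \textbf{461} (2018), no.\ 1, 796--816.

\bibitem{BerMes} N. C. Bernardes Jr.\ and A. Messaoudi,
\textit{A generalized Grobman-Hartman theorem}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{148} (2020), no.\ 10, 4351--4360.

\bibitem{Bun} L. Bungart,
\textit{On analytic fiber bundles. I. Holomorphic fiber bundles with infinite dimensional fibers}, Topology \textbf{7} (1968), 55--68.

\bibitem{CGP} P. R. Cirilo, B. Gollobit and E. R. Pujals,
\textit{Dynamics of generalized hyperbolic linear operators}, Adv.\ Math.\ \textbf{387} (2021), Paper No.\ 107830.

\bibitem{Dou} A. Douady,
\textit{Un espace de Banach dont le groupe lin\'eaire n'est pas connexe}, Indag.\ Math.\ \textbf{27} (1965), 787--789.

\bibitem{DP} D. Dragi\v{c}evi\'c and M. Pituk,
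\textit{Duality between shadowing and uniform expansivity in linear dynamics}. (Theorem~2.2 is restated in \cite{Pit} and reproved in \cite{MNST}.)

\bibitem{GL} I. Gohberg and J. Leiterer,
\textit{Holomorphic Operator Functions of One Variable and Applications}, Operator Theory: Advances and Applications, 192, Birkh\"auser, Basel, 2009.

\bibitem{Gol} Y. Golovanov,
\textit{Left resolvents, spectral-radius attainment, and Fredholm complements}, arXiv:2612.01406 (2026).

\bibitem{Kat} T. Kato,
\textit{Perturbation Theory for Linear Operators}, 2nd ed., Springer-Verlag, Berlin, 1976.

\bibitem{MNST} A. Messaoudi, J. Tofanin Neto, M. Saavedra and I. Tsokanos,
\textit{On generalized hyperbolicity, stability, and shadowing for linear operators}, arXiv:2608.17021 (2026).

\bibitem{Mit} B. S. Mityagin,
\textit{The homotopy structure of the linear group of a Banach space}, Russian Math.\ Surveys \textbf{25} (1970), no.\ 5, 59--103.

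\bibitem{Pit} M. Pituk,
\textit{Resolving the generalized hyperbolicity conjecture for shadowing}, arXiv:2608.19499 (2026).

\bibitem{Zem} J. Zem\'anek,
\textit{One-sided spectral calculus}, in: Linear and Complex Analysis Problem Book 3, Part I (V. P. Havin and N. K. Nikolski, eds.), Lecture Notes in Math., 1573, Springer-Verlag, Berlin, 1994.

\end{thebibliography}

\end{document}
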